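\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathscr O}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Murphy's law for Brill-Noether loci]{Murphy's law for Brill-Noether loci of vector bundles on a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a general curve of sufficiently large genus, every singularity defined over $\mathbb Z$ occurs, up to a smooth factor, on a Brill-Noether locus of stable vector bundles. One curve carries all of these singularities. In particular, the loci can be generically non-reduced, and their tangent cones are arbitrary.
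\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge 2$ with canonical bundle $K$, and let $\mathscr U(r,d)$ be the moduli space of stable bundles of rank $r$ and degree $d$ on $C$. The Brill-Noether locus $B^k_{r,d}\subseteq\mathscr U(r,d)$ is the determinantal subscheme supported on the bundles with at least $k$ independent sections. Its expected dimension is
$$
\rho=r^2(g-1)+1-k(k-d+r(g-1)).
$$
At a bundle $E$ with $h^0(E)=k$, it is smooth of dimension $\rho$ exactly when the Petri map
$$
H^0(E)\otimes H^0(K\otimes E^\vee)\to H^0(K\otimes E\otimes E^\vee)
$$
is injective.

We ask which singularities these schemes can have when $C$ is general. For line bundles the answer is classical. The Petri map is always injective by Gieseker's theorem \cite{gie}, and Kempf's method \cite{kempf,acgh} then shows that the tangent cones are generic determinantal varieties. Laszlo \cite{las} extended the Riemann singularity theorem to higher rank. Casalaina-Martin and Teixidor i Bigas \cite{ct} extended Kempf's theorem: the tangent cones to $B^k_{r,d}$ are reduced, normal and Cohen-Macaulay whenever the Petri map is injective on all $k$-dimensional spaces of sections, as it always is for $k=1$. Hitching \cite{hit} described these cones geometrically. Polishchuk \cite{pol} and Budur \cite{bud} showed that the locus is locally isomorphic to its tangent cone when the full Petri map is injective.

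In higher rank, however, the Petri map can have a kernel even on a general curve, and there are components of excess dimension; see \cite{bf,muk} and the survey \cite{gt}. The results above say nothing about the local structure at such points. We prove that it is arbitrary. In Vakil's terminology \cite{vak}, Murphy's law holds.

\begin{teo}\label{main}
There is an integer $g_0$ with the following property. For each $g\ge g_0$, there is a dense Zariski open subset of $\mathcal M_g$ such that for every curve $C$ in it, every scheme $Y$ of finite type over $\mathbb Z$, and every point $y\in Y(\CC)$, there are $r,d,k$ and a stable bundle $E\in B^k_{r,d}$ with $h^0(E)=k$ for which $(B^k_{r,d},E)$ and $(Y_\CC,y)$ have the same singularity type.
\end{teo}

Here singularity types are taken up to smooth factors (\S\ref{sectype}). The open set of curves does not depend on $Y$. The bundle $E$ lies outside $B^{k+1}_{r,d}$, where the corresponding locus of line bundles would be smooth.

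\begin{cor}\label{cormain}
On a general curve of genus $g\ge g_0$, the schemes $B^k_{r,d}\setminus B^{k+1}_{r,d}$ exhibit all of the following:
\begin{enumerate}
\item generically non-reduced components of every multiplicity, and embedded components;
\item every cone defined over $\mathbb Z$ as a tangent cone, up to products with affine spaces;
\item components whose dimension exceeds $\rho$ by an arbitrarily large amount.
\end{enumerate}
\end{cor}

Thus no conclusion in the style of Kempf's theorem can hold for all Brill-Noether loci of a general curve. Some bound on the genus is needed, since in genus two \cite{bgn} and Serre duality show that $B^k_{r,d}\setminus B^{k+1}_{r,d}$ is smooth. We do not estimate $g_0$, and the rank in our construction grows with the singularity.

The proof rests on the rank two bundles with canonical determinant. Let $B^k_{2,K}$ be the locus of those that are stable and have at least $k$ sections. Bertram-Feinberg \cite{bf} and Mukai \cite{muk} observed that its expected dimension is $3g-3-\binom{k+1}2$. It can therefore be large while $k^2$ is well above $4g$. For such $k$, one may hope that the sections of two different bundles $G,G'$ generate $H^0(G\otimes G')$. Then $G\oplus G'$ would have no deformation that keeps all sections and mixes the summands. In Section \ref{secranktwo} we prove a strong form of this.

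\begin{teo}\label{ranktwo}
Fix $N\ge2$. On a general curve $C$ of sufficiently large genus, there are an integer $k$ and an irreducible component $\mathcal X$ of $B^k_{2,K}$ such that the following hold for general $G,G'\in\mathcal X$ and a general divisor $D=q_1+\dots+q_N$.
\begin{enumerate}
\item $h^0(G)=k$, the map $\Sym^2H^0(G)\to H^0(\Sym^2G)$ is injective, and $H^0(G)\to H^0(G|_{2D})$ is surjective.
\item Line subbundles of $G$ have degree less than $g-1-N$, and $\Hom(G'(-D),G)=0$.
\item If $W\subset H^0(G)$ is the kernel of a general $\psi\in G^\vee_{q_1}\oplus G^\vee_{q_2}$, then the tensor and wedge product maps
\begin{gather*}
W\otimes H^0(G'(-D))\to H^0(G\otimes G'(-D)),\\
W\otimes H^0(G(-D))\to H^0(K(-D))
\end{gather*}
are surjective.
\end{enumerate}
\end{teo}

The Petri map in (1) is known to be injective on a general curve \cite{tpetri}. Components of $B^k_{2,K}$ were constructed by Teixidor i Bigas \cite{tcan} for $k^2$ up to about $4g$, and by Zhang \cite{zhang} in a larger range, using limit linear series. To obtain (3) we use a different degeneration, to a hyperelliptic curve with many nodes. It reduces the theorem to an interpolation problem on $\mathbb P^1$, which is solved in Section \ref{secinterp}.

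Theorem \ref{main} is proved in Section \ref{secmain}. The bundle $E$ is an elementary transformation of a direct sum of rank two bundles. Most of the summands have exactly one linear relation among their fibers over $D$, and this relation forces a vector to lie in several prescribed subspaces of a vector space. The deformations of $E$ that keep all sections then turn out to be, up to free parameters, those of an arrangement of subspaces. Section \ref{secarr} shows that a bounded number of subspaces suffices for every singularity, which is why the genus can be fixed. That section adapts the constructions of von Staudt and Mn\"ev \cite{mnev,lv}; their matrix versions are treated in \cite{kpy}.

\section{Preliminaries}

\subsection{Singularity types}\label{sectype}
Two pointed complex schemes have the same \emph{singularity type} if their completed local rings become isomorphic after adjoining finitely many power series variables to each. This is the case if some pro-representable functor of Artin rings maps smoothly to both germs.

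\subsection{Deformations and cup products}
Let $R'\to R$ be a small extension of local Artin $\CC$-algebras; we always identify its kernel with $\CC$. The liftings to $R'$ of a deformation of a bundle $E$ over $R$ form a torsor under $H^1(E^\vee\otimes E)$. Changing the lifting by $e$ changes the obstruction to lifting a section $s$ by $e\cup s\in H^1(E)$. If $E$ is stable and $h^0(E)=k$, the germ $(B^k_{r,d},E)$ represents the deformations to which all sections lift; see \cite[\S1]{ct}.

If $G,G'$ have rank two and determinant $K$, then Serre duality gives
$$
H^1(G')=H^0(G')^\vee,\qquad H^1(G^\vee\otimes G')=H^0(G\otimes G')^\vee,
$$
and the cup product is dual to multiplication of sections. We say that a class $e\in H^1(G^\vee\otimes G')$ is \emph{supported on} a reduced divisor $D=\sum q_\ell$ if it annihilates $H^0(G\otimes G'(-D))$. It is then a sum of elements of the spaces $G^\vee_{q_\ell}\otimes G'^\vee_{q_\ell}$.

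\subsection{Bundles with canonical determinant}
The next lemma is the Lagrangian construction of Mumford \cite{mum}, as used in \cite{bf,muk}.

\begin{lem}\label{lagr}
Let $f$ be a family of nodal curves over a smooth germ $(B,0)$. Let $\mathscr G$ be a flat family of rank two torsion-free sheaves with $\chi=0$ and with an alternating $\omega_f$-valued pairing that is perfect on the smooth locus. Let $A$ be a relative divisor of large degree in the smooth locus. Then there are a subbundle $\mathscr V\subset f_*\mathscr G(A)$ with fiber $H^0(G_0)$ at $0$, and a symmetric form $\delta$ on $\mathscr V$, such that $H^0(G_b)=\ker\delta(b)$ for all $b$.

Up to a fixed sign, the derivative of $\delta(s,s')$ at $0$ is the sum of the residues along $A$ of $\langle\dot s,s'\rangle$, where $\dot s$ is the polar part of a first order extension of $s$ in $\mathscr V$. For a fixed smooth curve, $d\delta$ is dual to $\Sym^2H^0(G_0)\to H^0(\Sym^2G_0)$.
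\end{lem}

\begin{proof}
By the residue theorem and Riemann-Roch, $f_*\mathscr G(A)$ and $f_*(\mathscr G/\mathscr G(-A))$ are Lagrangian subbundles of $f_*(\mathscr G(A)/\mathscr G(-A))$ for the residue pairing. They intersect in $H^0(G_b)$. Choose a Lagrangian subbundle transverse to both. The first subbundle is then the graph of a symmetric form, and $\delta$ is what remains after splitting off a subbundle on which this form is nondegenerate. The formulas for the derivative follow from the definition of the pairing.
\end{proof}

\section{Singularities of arrangements of subspaces}\label{secarr}

An \emph{arrangement} is a finite dimensional vector space $U$ with a list of nonzero subspaces $S_1,\dots,S_n$, one of which is $U$. Its \emph{deformation space} $\mathcal A$ is the germ at $(S_\ell)$ of the subscheme of $\prod \operatorname{Gr}(\dim S_\ell,U)$ defined by all the inclusions $S_a\subseteq S_b$ that hold in the arrangement. Repeating a subspace does not change $\mathcal A$.

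\begin{pro}\label{arr}
There is an integer $n_0$ such that every $(Y_\CC,y)$ as in Theorem \ref{main} has the singularity type of the deformation space of an arrangement of at most $n_0$ subspaces.
\end{pro}

\begin{proof}
\emph{Step 1: a fixed system of matrix equations.}
We may assume that $Y$ is affine and, after adding variables, that it is given by equations of the forms $z_a=z_b+z_c$, $z_a=z_bz_c$ and $z_a=1$. Replace each variable by several copies, so that no copy occurs twice in the system. Then there are permutations $\sigma_1,\sigma_2,\sigma_3$ and subsets $I_1,I_2,I_3$ of $\{1,\dots,m\}$ such that $Y$ is defined by $z_j=z_{\sigma_3j}$ for all $j$ together with
$$
z_j=z_{\sigma_1j}+z_{\sigma_2j}\ \ (j\in I_1),\qquad z_j=z_{\sigma_1j}z_{\sigma_2j}\ \ (j\in I_2),\qquad z_j=1\ \ (j\in I_3).
$$
Consider $m\times m$ matrices $X,Z,X_i,Z_i,P_i,J_i$, for $i=1,2,3$. We require that $X$ commute with $Z,X_i,J_i$, and that
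\begin{gather*}
J_i^2=J_i,\qquad P_iX=X_iP_i,\qquad P_iZ=Z_iP_i,\qquad Z=Z_3,\\
J_1Z=J_1(Z_1+Z_2),\qquad J_2Z=J_2Z_1Z_2,\qquad J_3Z=J_3 .
\end{gather*}
There is a solution in which $X$ is diagonal with distinct entries, $Z=\operatorname{diag}(y)$, $P_i$ is the matrix of $\sigma_i$, and $J_i$ is the projector onto the coordinates in $I_i$. In any deformation of it we can conjugate $X$ to diagonal form. Then $Z,X_i,J_i$ are diagonal, $J_i$ is constant, and $P_i$ is monomial with arbitrary unit entries. Hence $Z_i$ is $Z$ permuted by $\sigma_i$, and the scheme of solutions has the singularity type of $(Y_\CC,y)$.

\emph{Step 2: inclusions.}
Let $W=\CC^m$, let $W_1,W_2,W_3$ be the summands of $W^3$, and let $W_0$ be the diagonal. The orbit of this quadruple under $GL(W^3)$ is open, with stabilizer $GL(W)$. For $\{i,j,l\}=\{1,2,3\}$ and a matrix $A$, put $[A]_{ij}=\{x_j=Ax_i,\ x_l=0\}$. The subspaces of $W_1+W_2$ near $[A]_{12}$ are the $[A']_{12}$ with $A'$ near $A$. We have
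\begin{align*}
[1]_{ij}&=(W_0+W_l)\cap(W_i+W_j),\\
[-BA]_{il}&=([A]_{ij}+[B]_{jl})\cap(W_i+W_l),\\
[A-B]_{12}&=\bigl(\bigl(([A]_{12}+W_3)\cap([1]_{13}+W_2)\bigr)+[B]_{32}\bigr)\cap(W_1+W_2).
\end{align*}
A bounded number of uses of these formulas produces $[A+B]_{12}$ and $[AB]_{12}$ from $[A]_{12}$ and $[B]_{12}$. All the sums are direct and all the intersections are transverse. So over any base, each new subspace is the unique one of its dimension containing, or contained in, two earlier ones.

Thus the system of Step 1 has the singularity type of a scheme of proper nonzero subspaces $T_1,\dots,T_u$ of $U=W^3$, with $u\ge3$ bounded, subject to prescribed inclusions $T_a\subseteq T_b$ for $(a,b)$ in a set $\Gamma$. We may assume that $\Gamma$ never contains both $(a,b)$ and $(b,a)$, since one of the two would be redundant.

\emph{Step 3: removing accidental inclusions.}
In $U^u$, consider the whole space, the summands $U_a$, the diagonal $U_0$, the subspaces $T_a\subset U_a$, and, for $(a,b)\in\Gamma$,
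$$
M_{ab}=\{x: x_a-x_b\in T_b\}=U_0\oplus T_b\oplus\bigoplus_{c\ne a,b}U_c .
$$
Since $0\ne T_a\ne U$, the only inclusions among the proper subspaces in this list are $T_a\subset U_a$ and the inclusions in $M_{ab}$ of $U_0$, of $U_c$ for $c\ne a,b$, and of every $T_c$. The orbit of $(U_0,\dots,U_u)$ is open, so we may fix these subspaces. The inclusions then determine $M_{ab}$ from $T_b$, and the one remaining condition $T_a\subset M_{ab}$ says that $T_a\subseteq T_b$ in $U$. This arrangement has the required properties.
\end{proof}

\section{An interpolation problem on the line}\label{secinterp}

\subsection{Balanced configurations}
Fix $N\ge2$ and distinct points $d_1,d_1',\dots,d_N,d_N'$ of $\mathbb P^1$, with sum $Z$. All other points and divisors in this section are disjoint from $Z$, and all divisors $\Delta$ have degree large compared with $N$. Let $P(\Delta)=H^0(\OO(\Delta))$, viewed as a space of rational functions. The \emph{value} of an element at $x$ means its image in the fiber of $\OO(\Delta)$ at $x$. Put
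\begin{align*}
S'(\Delta)&=\{f\in P(\Delta): f(d_1)+f(d_1')+f(d_2)+f(d_2')=0\},\\
S''(\Delta)&=\{f\in P(\Delta): f(d_\ell)+f(d_\ell')=0\text{ for all }\ell\}.
\end{align*}
Both spaces contain $P(\Delta-Z)$ and are base point free. Viewing tensors as functions of two variables $(x,y)$, put
\begin{align*}
Q(\Delta_1,\Delta_2)&=\{\varphi\in S'(\Delta_1)\otimes S''(\Delta_2)\otimes\CC^2:\varphi(x,x)=0\},\\
\mathcal K(\Delta)&=\{\kappa\in \Sym^2(P(\Delta)\otimes\CC^2):\kappa(x,x)=0\}.
\end{align*}
The values of $\kappa$ lie in $\CC^2\otimes\CC^2$, and $\kappa(y,x)$ is the transpose of $\kappa(x,y)$.

\begin{lem}\label{exact}
We have $S'(\Delta_1)\cdot S''(\Delta_2)=P(\Delta_1+\Delta_2)$. Taking the value at $x=p$ gives an exact sequence
$$
0\to Q(\Delta_1,\Delta_2)\to Q(\Delta_1+p,\Delta_2)\to S''(\Delta_2-p)\otimes\CC^2\to0,
$$
and similarly for the value at $y=p$.
\end{lem}

\begin{proof}
The product contains $P(\Delta_1+\Delta_2-2Z)$. Multiplying $P(\Delta_2-Z)$ by an element of $S'(\Delta_1)$ with no zero on $Z$, we see that it contains $P(\Delta_1+\Delta_2-Z)$. Some element of $S''(\Delta_2)$ is nonzero on $Z$ exactly at $d_\ell$ and $d_\ell'$, and $S'(\Delta_1)$ takes arbitrary values at these two points. This proves the first claim.

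In the sequence, only surjectivity needs proof. Given $f$, choose $s\in S'(\Delta_1+p)$ with nonzero value at $p$. The restriction of $s(x)f(y)$ to the diagonal lies in $P(\Delta_1+\Delta_2)\otimes\CC^2$, and can be cancelled using the first claim.
\end{proof}

\begin{dfn}
A \emph{configuration} $\gamma$ on $\Delta$ consists of a finite set of \emph{ends} $e$, grouped in pairs $\{e,\bar e\}$ called \emph{nodes}, together with points $x_e\ne x_{\bar e}$ of $\mathbb P^1$ and nonzero covectors $u_e$ on the fibers of $\OO(\Delta)\otimes\CC^2$ at the $x_e$. It is also a configuration on $\Delta+p$ when $p$ is not one of the $x_e$. For $\kappa\in(P(\Delta)\otimes\CC^2)^{\otimes2}$, put
$$
\sigma_\gamma(\kappa)=\sum_e\kappa(x_e,x_{\bar e})(u_e,u_{\bar e}).
$$
\begin{enumerate}
\item $\gamma$ is \emph{balanced} if $\sigma_\gamma$ vanishes on $\mathcal K(\Delta)$.
\item $\gamma$ is \emph{flexible} if, for general $p$, the map $(u_e)\mapsto\sigma_\gamma|_{\mathcal K(\Delta+p)}$ is a submersion at $\gamma$. Equivalently, no nonzero $\kappa\in\mathcal K(\Delta+p)$ satisfies $\kappa(x_e,x_{\bar e})(u_e,\cdot)=0$ for all $e$.
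\item A \emph{relation} of $\gamma$ is a vector $c=(c_e)$ such that the functional
$$
c(\varphi)=\sum_e c_e\,u_e(\varphi(x_e,x_{\bar e}))
$$
vanishes on $Q(\Delta,\Delta)$.
\end{enumerate}
\end{dfn}

The functional $\sigma_\gamma$ always kills skew tensors. So if $\gamma$ is balanced, then $\sigma_\gamma(\varphi\otimes b)=0$ for $\varphi\in Q(\Delta,\Delta)$ and $b\in\CC^2$. In other words, $c_e=u_{\bar e}(b)$ is a relation. We call these relations \emph{trivial}. They form a space of dimension two as soon as the $u_e$ are not all proportional.

\begin{pro}\label{config}
Let $a$ be sufficiently large, and let $t$ be an integer with $0.76a^2\le t\le0.87a^2$. On some divisor of degree $a$ there is a balanced flexible configuration with $t$ nodes which has only trivial relations. Its points $x_e$ are distinct, and three of its covectors are pairwise non-proportional.
\end{pro}

We will raise the degree one step at a time, and show that the nontrivial relations eventually disappear.

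\subsection{Adding a star}
Let $\deg\Delta=a$, fix an integer $n$ with $3a/2\le n\le7a/4$, and fix a general point $p$. A \emph{star} $\zeta=(q_j,u_j,v_j)_{j=1}^n$ is a configuration on $\Delta+p$ whose $j$-th node has one end at $p$, with covector $u_j$, and the other at $q_j$, with covector $v_j$. Stars form an irreducible variety $\mathcal D$.

\begin{lem}\label{interp}
A general star has the following properties.
\begin{enumerate}
\item If $\deg\Delta'=a+2$, no nonzero $F\in P(\Delta')\otimes\CC^2\otimes\CC^2$ satisfies $F(q_j)(u_j,\cdot)=F(q_j)(\cdot,v_j)=0$ for all $j$.
\item If $\deg\Delta'=2a-1$, the map sending $(q_j,v_j)_j$ to the functional $f\mapsto\sum v_j(f(q_j))$ on $P(\Delta')\otimes\CC^2$ is a submersion.
\item The functionals $u_j(f(q_j))$ on $S''(\Delta-p)\otimes\CC^2$ are independent, and their common kernel contains an element vanishing at none of the $q_j$. The same holds with $S'$ and $v_j$ in place of $S''$ and $u_j$.
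\end{enumerate}
\end{lem}

\begin{proof}
The conditions are open. Keep the $q_j$ general, and take the $u_j,v_j$ to be coordinate covectors, with the four possibilities for $(u_j,v_j)$ distributed as evenly as possible. In (1), each entry of $F$ has at least $3n/4-O(1)>a+2$ zeros. In (2), an element annihilating the image of the differential has $f(q_j)=0$ and $v_j(f'(q_j))=0$, so each entry has at least $3n/2-O(1)>2a-1$ zeros. In (3), each entry is required to vanish at $n/2+O(1)$ general points, and this number is less than $a-N\le\dim S''(\Delta-p)$.
\end{proof}

Call an irreducible variety $\mathcal C$ of balanced configurations on $\Delta$ \emph{admissible} if its general member $\gamma$ is flexible, if $\mathcal C$ contains all balanced configurations near $\gamma$ with the same points $x_e$, and if
\begin{equation}\label{indep}
\parbox{0.8\textwidth}{for each point $x$, the functionals $f\mapsto u_e(f(x_{\bar e}))$ with $x_e=x$ are independent on $S''(\Delta-x)\otimes\CC^2$.}
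\end{equation}
Let $\nu(\mathcal C)$ be the dimension of the space of relations of a general member.

The map $\kappa\mapsto\kappa(p,\cdot)$ on $\mathcal K(\Delta+p)$ has kernel $\mathcal K(\Delta)$. Let $\mathcal E$ be its image. Evaluating and differentiating the identity $\kappa(x,x)=0$ at $p$ gives
\begin{equation}\label{skew}
\mathcal E\subseteq\{F\in P(\Delta)\otimes\CC^2\otimes\CC^2: F(p)\text{ is skew}\}.
\end{equation}
Put $Q_p=S''(\Delta-p)\otimes\CC^2$. If $\varphi\in Q(\Delta+p,\Delta)$ has value $f\in Q_p$ at $x=p$, then the sum of $\varphi\otimes b$ and its transpose maps to $f\otimes b$. Hence $Q_p\otimes\CC^2\subseteq\mathcal E$.

For $\gamma\in\mathcal C$, the functional $\sigma_\gamma$ induces an element $R(\gamma)\in\mathcal E^\vee$. A star induces the element
$$
\Phi(\zeta):F\mapsto2\sum_j F(q_j)(u_j,v_j).
$$
The union $\gamma\cup\zeta$ is balanced on $\Delta+p$ exactly when $R(\gamma)+\Phi(\zeta)=0$. The map $R$ is dominant by flexibility, and $\Phi$ is dominant by Lemma \ref{interp}(1). So the variety of balanced unions has a component $\mathcal C^+$ dominating both $\mathcal C$ and $\mathcal D$, and it is smooth at a general point of $\mathcal C^+$. We call $\mathcal C^+$ an \emph{extension of $\mathcal C$ at $p$}.

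An extension is again admissible. Indeed, let $\kappa\in\mathcal K(\Delta+p+p')$ satisfy the equations in the definition of flexibility. Lemma \ref{interp}(1) gives $\kappa(p,\cdot)=0$, so $\kappa\in\mathcal K(\Delta+p')$, and $\kappa=0$ because $\gamma$ is flexible. Condition \eqref{indep} follows from Lemma \ref{interp}(3), and the remaining condition from the smoothness just noted.

\begin{lem}\label{onestep}
We have $\nu(\mathcal C^+)\le\nu(\mathcal C)$. Suppose that equality holds, that $\gamma\cup\zeta\in\mathcal C^+$ is general, and that $c$ is a relation of $\gamma$. Then there are $b,b'\in\CC^2$ such that
\begin{equation}\label{gauge}
c(\varphi)=\sigma_\gamma(\varphi\otimes b)\quad\text{for all }\varphi\in Q(\Delta+p,\Delta),
\end{equation}
and such that for every star $\zeta'=(q_j,u_j,v_j)$ near $\zeta$ with $\Phi(\zeta')=\Phi(\zeta)$, the relation $c$ extends to $\gamma\cup\zeta'$ with coefficients $v_j(b)$ at the ends over $p$ and $u_j(b')$ at the ends over $q_j$.
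\end{lem}

\begin{proof}
The functionals of the new ends vanish on $Q(\Delta,\Delta)$. So a relation of $\gamma\cup\zeta$ restricts to a relation $c$ of $\gamma$. By Lemma \ref{exact}, $c$ induces a functional $c_p$ on $Q_p$. Testing on $Q(\Delta+p,\Delta)$, we find that the coefficients $c_j$ of the ends over $p$ satisfy
$$
c_p(f)+\sum_jc_ju_j(f(q_j))=0\qquad(f\in Q_p).
$$
By Lemma \ref{interp}(3), they are determined by $c$. The same argument in the variable $y$ applies to the other ends, and the inequality follows.

If equality holds, every $c$ extends to every $\gamma\cup\zeta'$ as in the statement. So $c_p$ vanishes on each of the spaces $A(\zeta')=\{f\in Q_p:u_j(f(q_j))=0\text{ for all }j\}$. We claim that these spaces span
$$
A^0=\{f\in Q_p:\Phi(\zeta)(f\otimes b)=0\text{ for all }b\}.
$$
Granting this, $c_p(f)=-\frac12\Phi(\zeta)(f\otimes b)$ for some $b$. This gives \eqref{gauge} and $c_j=v_j(b)$. Exchanging the variables gives $b'$.

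To prove the claim, consider the irreducible varieties
\begin{align*}
\mathcal I&=\{(\zeta,f):f\in A(\zeta),\ f(q_j)\ne0\text{ for all }j\},\\
\mathcal J&=\{(\Phi,f)\in\mathcal E^\vee\times(Q_p\setminus0):\Phi(f\otimes b)=0\text{ for all }b\}.
\end{align*}
By Lemma \ref{interp}(3), $\mathcal I$ dominates $\mathcal D$. A general $f\in Q_p$ is a nowhere vanishing section of $\OO(\Delta-p)\otimes\CC^2$. In the fiber of $\mathcal I$ over $f$ we may take $u_j=f(q_j)\wedge\cdot$, with $q_j,v_j$ free. Then
$$
\Phi(\zeta)(F)=2\sum_jv_j((f\wedge F)(q_j)),\qquad f\wedge F\in P(2\Delta-p)\otimes\CC^2 .
$$
If $F\in\mathcal E$ and $f\wedge F=0$, then $F=f\otimes\beta$ with $\beta\in P(p)\otimes\CC^2$. A nonzero tensor of rank one is not skew, so \eqref{skew} forces $\beta$ to be constant. Lemma \ref{interp}(2) now shows that $\mathcal I\to\mathcal J$ is dominant, and hence a submersion at a general point. Therefore the union of the $A(\zeta')$ contains an open subset of $A^0$.
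\end{proof}

\begin{lem}\label{twostep}
If $\nu(\mathcal C)>2$, then two successive extensions at suitable general points lower $\nu$, for any allowed numbers of new nodes.
\end{lem}

\begin{proof}
Suppose that $\nu(\mathcal C^+)=\nu(\mathcal C)$, and that $\nu$ does not drop when $\mathcal C^+$ is extended at any general $p'$. Let $\gamma\cup\zeta$ be general and let $c$ be a relation of $\gamma$. After subtracting a trivial relation, we may assume that $b'=0$ in Lemma \ref{onestep}. We will show that $c=0$.

Let $\zeta'$ vary near $\zeta$ with $\Phi(\zeta')$ fixed. Apply \eqref{gauge} to $\gamma\cup\zeta'$, to the extension of $c$, and to the point $p'$. The ends over $p$ vanish on $Q(\Delta+p',\Delta+p)$, and the ends over the $q_j$ have coefficient zero. We obtain a vector $b''=b''(\zeta')$ such that
\begin{equation}\label{vary}
c(\varphi)=\sigma_\gamma(\varphi\otimes b'')+\sum_ju_j(b'')\,v_j(\varphi(q_j,p))
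\end{equation}
for all $\varphi\in Q(\Delta+p',\Delta+p)$.

On the subspace $Q(\Delta+p',\Delta)$ the last sum vanishes. Moreover the map $b\mapsto\sigma_\gamma(\cdot\otimes b)$ into the dual of this subspace is injective, because the map $R$ attached to $p'$ is dominant on $\mathcal C$. So $b''$ is independent of $\zeta'$. The last sum in \eqref{vary} is therefore constant along the fiber of $\Phi$.

By Lemma \ref{interp}(1), the formula for $\Phi$ defines a submersion from $\mathcal D$ to the dual of $P(\Delta+p+p')\otimes\CC^2\otimes\CC^2$ at $\zeta$. It follows that $b''\otimes\varphi(\cdot,p)$ lies in $\mathcal E$, and so has no pole at $p'$. But by Lemma \ref{exact}, $\varphi(\cdot,p)$ is an arbitrary element of $S'(\Delta+p'-p)\otimes\CC^2$. Hence $b''=0$, and $c$ vanishes on $Q(\Delta+p',\Delta)$.

This holds for general points $p_1',\dots,p_M'$, with $M$ as large as we like. By Lemma \ref{exact}, $c$ vanishes on $Q(\Delta+\sum p_i',\Delta)$. Let $x$ be one of the points of $\gamma$. By the same lemma, this space contains elements $\varphi$ for which $\varphi(x,\cdot)$ is any prescribed element of $S''(\Delta-x)\otimes\CC^2$, while $\varphi(x',\cdot)=0$ at all the other points $x'$ of $\gamma$. Now \eqref{indep} gives $c=0$.
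\end{proof}

\begin{proof}[Proof of Proposition \ref{config}]
Start with a divisor of a fixed large degree. Enough general nodes form a flexible configuration, since a general node detects any given nonzero $\kappa$. Add a second copy of each node, with the sign of one covector changed. The result is balanced and flexible. By the implicit function theorem we can move its points so that they become distinct. The component through it of the variety of balanced configurations is admissible.

Now extend repeatedly. By Lemmas \ref{onestep} and \ref{twostep}, we have $\nu=2$ after a bounded number of steps. The step from degree $j$ to $j+1$ adds any number of nodes between $3j/2$ and $7j/4$. So in degree $a$ we reach every $t$ between $\frac34a^2+O(a)$ and $\frac78a^2-O(a)$. Finally, use flexibility once more to separate the points. This creates no new relations, by semicontinuity. The condition on the covectors holds because the stars are general.
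\end{proof}

\section{Existence of rank two bundles}\label{secranktwo}

\subsection{A family of nodal curves}
Take $\Delta$, $a$, $t$ and $\gamma$ as in Proposition \ref{config}. Let $C_0\to\mathbb P^1$ be a double cover of genus $2a+1$, unramified over $Z$ and the $x_e$. The pullback $\theta$ of $\OO(\Delta)$ is a theta characteristic, with $H^0(\theta)=P(\Delta)$ and $H^0(K_{C_0})=P(2\Delta)$. Lift the points to $C_0$, keeping their names. We obtain $t$ pairs $(x_e,x_{\bar e})$ and $N$ pairs $(d_\ell,d'_\ell)$. For each pair, choose coordinates $z$ and $w$ at the first and second point, and frames of $\theta$ with squares $dz$ and $-dw$. Scale the coordinates so that over $Z$ these frames have the value $1$.

Let $\mathcal P$ be a neighborhood of the origin in the product of the following spaces:
\begin{itemize}
\item a versal deformation space $B$ of the pointed curve $C_0$, over which we extend $\theta$, the coordinates and the frames;
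\item the space $H^1(\OO_{C_0})\otimes\mathfrak{sl}_2$, parameterizing deformations $G_h$ of $\theta\oplus\theta$ with canonical determinant, with symplectic frames on the coordinate discs;
\item one copy of the space of $2\times2$ matrices $\varepsilon$ for each pair of points.
\end{itemize}
Write $\varepsilon'$ for the adjugate of $\varepsilon$. Replace each pair of discs by the neck $zw=\det\varepsilon$. On the neck take the cokernel of
$$
\begin{pmatrix}w&-\varepsilon\\-\varepsilon'&z\end{pmatrix}:\OO^4\to\OO^4 ;
$$
this is the local model of Faltings \cite{fal}. The matrix is part of a matrix factorization of $zw-\det\varepsilon$, so the cokernel is a flat family of torsion-free sheaves of rank two. Glue it to $G_h$ by sending $(\alpha,\beta)\in\OO^2\oplus\OO^2$ to
\begin{equation}\label{glue}
\alpha+\varepsilon\beta/z\ \text{ on the $z$ side},\qquad \beta+\varepsilon'\alpha/w\ \text{ on the $w$ side}.
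\end{equation}
The pairings $\langle\,,\rangle\,dz$ and $-\langle\,,\rangle\,dw$ on the two sides agree, and take values in the dualizing sheaf.

We obtain a family over $\mathcal P$ to which Lemma \ref{lagr} applies. The curves have genus
$$
g=g'+N,\qquad\text{where }g'=2a+1+t,
$$
and $B$ together with the parameters $\det\varepsilon$ gives a versal deformation of the central curve. The sheaf at the origin is the direct image of $\theta\oplus\theta$. Its space of sections is $V=P(\Delta)\otimes\CC^2$, of dimension $k=2a+2$. Let $\mathcal Z\subset\mathcal P$ be the zero locus of $\delta$. Write $\varepsilon_j$ for the matrices at the nodes of $\gamma$, and $\varepsilon_{(\ell)}$ for those at the pairs $(d_\ell,d'_\ell)$.

\begin{lem}\label{arc}
Define $\varepsilon_j^0$ by $\langle\varepsilon^0_jv,v'\rangle=u_e(v')u_{\bar e}(v)$, where $e$ is the first end of the $j$-th node. There is an arc $y(\lambda)$ in $\mathcal Z$ through the origin, on which the $B$-coordinate, the $\varepsilon_{(\ell)}$ and the $\det\varepsilon_j$ vanish, with $\varepsilon_j=\lambda\varepsilon_j^0+O(\lambda^2)$. For small $\lambda\ne0$, $\delta$ is a submersion at $y(\lambda)$ along the fiber of the map
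$$
\varpi:\mathcal P\to B\times\{(\det\varepsilon_j)_j\}\times\{(\varepsilon_{(\ell)})_\ell\}.
$$
In particular, $\varpi|_{\mathcal Z}$ is a submersion at $y(\lambda)$.
\end{lem}

\begin{proof}
By \eqref{glue}, a first order extension of $s\in V$ in the direction $\varepsilon_j$ has polar parts $\varepsilon_js(x_{\bar e})/z$ and $\varepsilon_j's(x_e)/w$. By Lemma \ref{lagr} and the residue theorem on $C_0$, the derivative of $\delta(s,s')$ in this direction is, up to a fixed sign,
$$
\langle\varepsilon_js(x_{\bar e}),s'(x_e)\rangle+\langle\varepsilon_js'(x_{\bar e}),s(x_e)\rangle .
$$
So the derivative in the direction $(\varepsilon^0_j)$ is $\pm\sigma_\gamma$. The derivatives in the directions $h$ are exactly the symmetric forms vanishing on $\mathcal K(\Delta)$.

Now let the $\varepsilon_j$ range over matrices of rank one. The function $\lambda^{-1}\delta(\lambda h,\lambda\varepsilon_j)$ extends to $\lambda=0$. There it has a zero $(h^0,\varepsilon^0_j)$ because $\gamma$ is balanced, and it is a submersion at this zero because $\gamma$ is flexible. Apply the implicit function theorem. The last statement follows because $\det$ is a submersion at matrices of rank one.
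\end{proof}

\subsection{The multiplication maps}
Fix a nonzero covector $\xi$ on $\CC^2$. For $y\in\mathcal Z$ with all $\varepsilon_{(\ell)}=0$, define subspaces of $\mathscr V_y$ by
\begin{align*}
W'(y)&=\{s:\xi(s(d_1)+s(d_1')+s(d_2)+s(d_2'))=0\},\\
W''(y)&=\{s:s(d_\ell)+s(d'_\ell)=0\text{ for all }\ell\}.
\end{align*}
They have constant dimension, $W'(0)\supset S'(\Delta)\otimes\CC^2$, and $W''(0)=S''(\Delta)\otimes\CC^2$. We multiply sections on the complement of the necks. The rank of such a multiplication map is lower semicontinuous in all the parameters.

\begin{lem}\label{ranks}
For $0<\mu\ll\lambda\ll1$, the tensor product map on $W'(y(\lambda))\otimes W''(y(\mu))$ has rank at least $4(g'-1)$. The wedge product map on $W'(y(\lambda))\otimes W''(y(\lambda))$ has rank at least $g'$.
\end{lem}

\begin{proof}
For the first claim we may put $\mu=0$. It is then enough to show that multiplication on $W'(y(\lambda))\otimes S''(\Delta)$ has rank at least $2(g'-1)$. A section in $\mathscr V_{y(\lambda)}$ is a meromorphic section of $G_h$ on $C_0$. By \eqref{glue} it has at most simple poles, and if it tends to $s\in V$, its residue at $x_{\bar e}$ divided by $\lambda$ tends to a fixed nonzero vector times $u_e(s(x_e))$.

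Record the values of a product at many fixed points, and its residues divided by $\lambda$. In the limit $\lambda\to0$, this gives the map
$$
\varphi\mapsto\bigl(\varphi(x,x),\ (u_e(\varphi(x_e,x_{\bar e})))_e\bigr)
$$
on $S'(\Delta)\otimes S''(\Delta)\otimes\CC^2$. The first component has rank $2(2a+1)$ by Lemma \ref{exact}. On its kernel $Q(\Delta,\Delta)$ the second has rank $2t-2$, since $\gamma$ has only trivial relations. The total is $2(g'-1)$.

For the wedge product, the same procedure gives a first component of rank $2a+1$, and one functional
$$
\kappa(x_e,x_{\bar e})(u_e,u_{\bar e})-\kappa(x_{\bar e},x_e)(u_{\bar e},u_e)
$$
for each node. It suffices to show that these $t$ functionals are independent on $Q(\Delta,\Delta)\otimes\CC^2$. A dependence gives numbers $c_e=-c_{\bar e}$ such that $(c_eu_{\bar e}(b))_e$ is a relation for every $b\in\CC^2$. As relations are trivial, there is a matrix $M$ with $c_eu_{\bar e}=u_{\bar e}\circ M$ for all $e$. Three of the covectors are pairwise non-proportional, so $M$ is scalar. Hence $c_e=c_{\bar e}$, and $c=0$.
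\end{proof}

\begin{proof}[Proof of Theorem \ref{ranktwo}]
Every large $g$ arises from some $a$ and $t$. As $g\to\infty$, both $k^2-4g$ and $3g-3-\binom{k+1}2$ tend to infinity.

Choose $\lambda,\mu$ as in Lemma \ref{ranks}. By Lemma \ref{arc}, we can deform the compact arc from $y(\mu)$ to $y(\lambda)$ into any nearby fiber of $\varpi|_{\mathcal Z}$. Choose a fiber with $\det\varepsilon_j\ne0$ and $\varepsilon_{(\ell)}=\tau_\ell\cdot\mathrm{Id}$, where $\tau_\ell\ne0$. The corresponding curves $C$ are smooth, and they fill an open subset of $\mathcal M_g$ in the classical topology. So we may assume that $C$ lies in any given dense Zariski open set. Let $G$ and $G'$ be the bundles near $y(\lambda)$ and $y(\mu)$ at the two ends of the deformed arc. Along the arc we have $h^0=k$, and the map $\Sym^2H^0(G)\to H^0(\Sym^2G)$ is injective because $\delta$ is a submersion along the fibers of $\varpi$.

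Let $L$ be a line subbundle of one of these bundles. The sheaf at the origin has no sections after twisting by a general line bundle of degree zero. The same holds nearby, so $\chi(L)\le0$. The quotient by $L$ is $K\otimes L^\vee$, so $h^0(L)+h^1(L)\ge k$. On the other hand, $h^0(L)h^1(L)\le g$ by the Brill-Noether theorem \cite{gh}. Hence $\chi(L)^2\ge k^2-4g$, and $\deg L<g-1-N$.

Thus the arc consists of stable bundles that are smooth points of $B^k_{2,K}$. It lies in a single component $\mathcal X$, of dimension $3g-3-\binom{k+1}2$. The space $V$ separates $1$-jets at $N$ general points of $C_0$, so the same holds for nearby sheaves. This proves (1).

Let now $G,G'\in\mathcal X$ be general. The bound on line subbundles rules out maps $G'(-D)\to G$ of rank one. A map of rank two would make $G'$ a subsheaf of colength $2N$ of $G(D)$. Such subsheaves form a family of dimension $4N<\dim\mathcal X$. This proves (2). By Serre duality and Riemann-Roch, the targets in (3) have dimensions $4(g-1)-4N=4(g'-1)$ and $g-N=g'$.

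It remains to show that the maps in (3) reach these ranks. By semicontinuity it suffices to do this for the two ends of the arc, and for one choice of $D$ and $\psi$ for which $W$ and the spaces of sections vanishing on $D$ have the generic dimensions. Let $q_\ell$ be the point $z=w=\tau_\ell$ on the $\ell$-th neck, and let $\psi=(\xi,\xi)$. By \eqref{glue}, the value of a section at $q_\ell$ is $\alpha+\beta$. As the fiber of $\varpi$ approaches the central one, this tends to $s(d_\ell)+s(d'_\ell)$. Hence $W$, $H^0(G(-D))$ and $H^0(G'(-D))$ tend to $W'(y(\lambda))$, $W''(y(\lambda))$ and $W''(y(\mu))$. Now (3) follows from Lemma \ref{ranks}.

The existence of a component $\mathcal X$ with these properties is a constructible condition on $C$. It holds on a Zariski dense set of curves, and therefore on a general curve.
\end{proof}

\section{Singularities of Brill-Noether loci}\label{secmain}

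Let $n=4n_0$, with $n_0$ as in Proposition \ref{arr}, and let $N=2n+1$. From now on $C$ is any curve satisfying the conclusion of Theorem \ref{ranktwo} for this $N$.

\subsection{Bundles with dependent fibers}

\begin{pro}\label{blocks}
Let $I$ be a finite set, and let $D_i\subseteq\{1,\dots,N\}$, for $i\in I$, be subsets that are empty or have at least three elements. There are distinct points $q_1,\dots,q_N$ with sum $D$, rank two bundles $G_i$ with determinant $K$, and nonzero covectors $\xi_{\ell i}$ on $(G_i)_{q_\ell}$ for $\ell\in D_i$, with the following properties. Here $V_i=H^0(G_i)$ and $\psi_i=\sum_{\ell\in D_i}\xi_{\ell i}$.
\begin{enumerate}
\item[(a)] The image of $V_i$ in $H^0(G_i|_{2D})$ is the kernel of $\psi_i$.
\item[(b)] Line subbundles of $G_i$ have degree less than $g-1-N$, and for $i\ne j$ we have $\Hom(G_i(-D),G_j)=0$.
\item[(c)] For $i\ne j$, the map $H^0(G_i(-D))\otimes V_j\to H^0(G_i\otimes G_j(-D))$ is onto.
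\item[(d)] The deformations of $G_i$ to which all sections lift form a smooth germ $\mathcal X_i$.
\item[(e)] If $D_i\ne\emptyset$ and the $\xi_{\ell i}$ are extended over $\mathcal X_i$, the equation $\psi_i|_{V_i}=0$ on $\mathcal X_i$ has surjective differential.
\end{enumerate}
\end{pro}

\begin{proof}
Choose bundles $G_i^0\in\mathcal X$, the points, and the covectors generally. By symmetry and semicontinuity, Theorem \ref{ranktwo}(3) holds for a general $\psi$ supported on any nonempty $D_i$. If $D_i=\emptyset$, put $G_i=G_i^0$.

Otherwise apply Lemma \ref{lagr}, with $A$ disjoint from $D$, to the deformations of $G_i^0$ with determinant $K$. Trivialize $\mathscr V$, and trivialize the bundles near $D$. Since $\delta$ is a submersion, the deformation space is locally the product of $\mathcal X$ and the space of symmetric forms. For a nonzero linear form $\psi$ on $\mathscr V$, let $G(c,\psi)$ be the bundle with coordinates $(G^0_i,c\psi^2)$. For small $c\ne0$, its space of sections is $\ker\psi$.

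The covectors define a linear form $\Psi(c,\psi)$ on $\mathscr V$. At $c=0$ this form is nonzero and independent of $\psi$. So for small $c$ the equation $\psi=\Psi(c,\psi)$ has a solution $\psi_c$. Put $G_i=G(c,\psi_c)$ for a small $c\ne0$. Then (a), (b) and (c) follow from Theorem \ref{ranktwo} by openness. Moving $\psi$ by $\dot\psi$ changes the restriction of $\Psi$ to $\ker\psi$ by $-\dot\psi+O(c)$, which gives (e).

For (d), the locus with fixed determinant is smooth at $G_i$, being the preimage under $\delta$ of $0$ or of the forms of rank one. It suffices to see that $\mathcal X_i$ has the same tangent space, that is, that $\bigwedge^2V_i\to H^0(K)$ is onto. The image contains $H^0(K(-D))$, by Theorem \ref{ranktwo}(3) and openness. By (a), it maps onto $H^0(K|_D)$.
\end{proof}

\begin{lem}\label{orth}
For $i\ne j$, the cup product $H^1(G_i^\vee\otimes G_j)\to\Hom(V_i,H^1(G_j))$ is injective.
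\end{lem}

\begin{proof}
By (c), a class in the kernel is supported on $D$. So it is given by a block diagonal tensor $\tau$ in $\bigl(\bigoplus_\ell(G_i^\vee)_{q_\ell}\bigr)\otimes\bigl(\bigoplus_\ell(G_j^\vee)_{q_\ell}\bigr)$ that vanishes on $V_i\otimes V_j$. By (a), $\tau=\psi_i\otimes a+b\otimes\psi_j$. Putting $\xi_{\ell i}=0$ for $\ell\notin D_i$, we have
$$
\xi_{\ell i}\otimes a_{\ell'}+b_\ell\otimes\xi_{\ell'j}=0\qquad(\ell\ne\ell').
$$
If $D_i$ or $D_j$ is empty, this gives $\tau=0$. Otherwise it gives $a_{\ell'}=\alpha_{\ell'}\xi_{\ell'j}$ and $b_\ell=\beta_\ell\xi_{\ell i}$, where $\alpha_{\ell'}+\beta_\ell=0$ whenever $\ell\in D_i$, $\ell'\in D_j$ and $\ell\ne\ell'$. Both sets have at least three elements, so all the $\alpha_{\ell'}$ and $-\beta_\ell$ are equal. Again $\tau=0$.
\end{proof}

\subsection{The bundle associated to an arrangement}
Take an arrangement of at most $n_0$ subspaces of a vector space $U$. List it as $S_1,\dots,S_n$, with each subspace occurring at least four times. In each distinct subspace $S$, choose $\dim S+1$ general vectors. Denote all these vectors by $p_i$, for $i\in I_1$, and put
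$$
D_i=\{\ell\le n:p_i\in S_\ell\}.
$$
If $p_i$ was chosen in $S$, then $D_i=\{\ell: S\subseteq S_\ell\}$. Let $I_0$ be a set with $|I_1|+2$ elements, and put $p_i=0$ and $D_i=\emptyset$ for $i\in I_0$. Apply Proposition \ref{blocks} to $I=I_0\sqcup I_1$.

For $n<\ell\le N$ we will choose auxiliary vector spaces $S_\ell$ of dimension at most $|I|$. Put
$$
\GG=\bigoplus_{i\in I}G_i,\qquad T=\bigoplus_{\ell=1}^NS_\ell\otimes\OO_{q_\ell}.
$$
Define $\Xi:\GG\to T$ by its components $\Xi_{\ell i}:(G_i)_{q_\ell}\to S_\ell$:
$$
\Xi_{\ell i}=\begin{cases}p_i\otimes\xi_{\ell i}&\ell\in D_i,\\ 0&\ell\le n,\ \ell\notin D_i,\\ \text{general}&\ell>n.\end{cases}
$$
The map $\Xi$ is surjective. Let $E$ be its kernel.

\begin{lem}\label{stable}
The auxiliary spaces can be chosen so that $E$ is stable.
\end{lem}

\begin{proof}
Stability is open, so we may use special maps $\Xi_{\ell i}$ for $\ell>n$. Order $I$. The kernel of $\GG\to\bigoplus_{\ell\le n}S_\ell\otimes\OO_{q_\ell}$ has a filtration whose $i$-th quotient is a subsheaf of $G_i$ of some colength $n_i\le n$. For $1\le m\le n$, let $S_{n+m}$ have a basis indexed by the $i$ with $n_i<m$. Let each such $G_i$ map onto its own basis vector, and let the other summands map to zero.

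The kernel $E_0$ obtained from the first $2n$ points then has a filtration whose $i$-th quotient has colength $n$ in $G_i$ and contains $G_i(-D)$. By (b), these quotients are stable and pairwise non-isomorphic. They all have the integer slope $\mu_0=g-1-n/2$. So $E_0$ is semistable, and has only finitely many subbundles of slope $\mu_0$.

Take $S_N=\CC$, with a covector that is nonzero on all of these subbundles. Then every nonzero subsheaf of $E$ of rank $r'$ has degree at most $r'\mu_0-1$. Since $\deg E=r\mu_0-1$, where $r=\operatorname{rk}E$, the bundle $E$ is stable.
\end{proof}

Let $\pi=\sum\pi_\ell:H^0(T)\to U$, where $\pi_\ell$ is the inclusion for $\ell\le n$ and is zero for $\ell>n$. For $x\in S_\ell$, write $x^\ell$ for the corresponding element of $H^0(T)$. By (a), the image $F$ of $H^0(\GG)$ in $H^0(T)$ is spanned by the auxiliary spaces and by the differences $p_i^\ell-p_i^{\ell'}$ with $\ell,\ell'\in D_i$. Since $U$ is one of the $S_\ell$, it follows that $F=\ker\pi$.

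Our choices leave some room. For any $j\in I$, the $p_i$ with $i\ne j$ still span each subspace of the arrangement, and the $G_i$ with $i\in I_0\setminus\{j\}$ still span each auxiliary space. In particular, the images of the $V_i$ with $i\ne j$ span $F$.

\begin{lem}\label{pin}
Let $e\in H^1(\GG^\vee\otimes\GG)$ satisfy $e\cup H^0(E)=0$. Then some class in the image of $\Ext^1(T,\GG)$ has the same cup product as $e$ on all of $H^0(\GG)$.
\end{lem}

\begin{proof}
Fix $j$, and consider the component of the cup product with values in $H^1(G_j)=V_j^\vee$. It factors through a map $\eta:F\to V_j^\vee$. By (a), the spaces $\Pi_\ell=(G_j^\vee)_{q_\ell}$ embed in $V_j^\vee$, and any two of them meet in zero. The classes coming from $\Ext^1(T,G_j)$ give exactly the restrictions to $F$ of the maps $\sum\eta_\ell$, with $\eta_\ell:S_\ell\to\Pi_\ell$ linear. We must write $\eta$ in this form.

Let $i\ne j$. Since $H^0(G_i(-D))\subset H^0(E)$, property (c) shows that the $(i,j)$ component of $e$ is supported on $D$. Thus there are maps $\tau_{\ell i}:(G_i)_{q_\ell}\to\Pi_\ell$ with
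$$
\eta(\Xi(s))=\sum_\ell\tau_{\ell i}(s(q_\ell))\qquad(s\in V_i).
$$
By (a), the values $s(q_\ell)$ are arbitrary subject to $\psi_i(s)=0$. It follows that $\eta(S_\ell)\subseteq\Pi_\ell$ for $\ell>n$, and this defines $\eta_\ell$ for such $\ell$. It also follows that for $\ell\in D_i$, the map $\tau_{\ell i}$ kills $\ker\xi_{\ell i}$. So $\tau_{\ell i}=y_{\ell i}\otimes\xi_{\ell i}$ with $y_{\ell i}\in\Pi_\ell$, and
$$
\eta(p_i^\ell-p_i^{\ell'})=y_{\ell i}-y_{\ell'i}\qquad(\ell,\ell'\in D_i).
$$

For $\ell\le n$, choose $\ell'\ne\ell$ with $S_{\ell'}=S_\ell$. Every $D_i$ that contains $\ell$ also contains $\ell'$. Hence $\eta(x^\ell-x^{\ell'})\in\Pi_\ell\oplus\Pi_{\ell'}$ for all $x\in S_\ell$. Let $\eta_\ell(x)$ be its first component. Then $\eta_\ell(p_i)=y_{\ell i}$ whenever $i\ne j$ and $\ell\in D_i$. So $\eta$ and $\sum\eta_\ell$ agree on a spanning set of $F$.
\end{proof}

\subsection{Deformations}
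Choose a local coordinate $z_\ell$ at each $q_\ell$, and frames near $D$ for the universal bundles over the $\mathcal X_i$. For a local Artin $\CC$-algebra $R$, let $\mathcal H(R)$ be the set of the following data:
\begin{itemize}
\item $R$-points of the $\mathcal X_i$, giving bundles $G_{i,R}$ with direct sum $\GG_R$;
\item endomorphisms $t_\ell$ of $S_\ell\otimes R$ lifting zero, which define a deformation $T_R$ of $T$ by letting $z_\ell$ act as $t_\ell$;
\item liftings $\Xi_R:\GG_R\to T_R$ and $\pi_R:H^0(T_R)\to U\otimes R$,
\end{itemize}
subject to the equation
\begin{equation}\label{eqH}
\pi_R\circ\Xi_R=0\quad\text{on }H^0(\GG_R).
\end{equation}
The map $\Xi_R$ is determined by its values on the frames, and these are arbitrary. So $\mathcal H$ is pro-representable. By Nakayama's lemma, $H^0(\GG_R)$ maps onto $\ker\pi_R$. Hence all sections of $E$ lift to $E_R=\ker\Xi_R$, and we get a morphism $\mathcal H\to(B^k_{r,d},E)$, where from now on $r,d,k$ are the rank, the degree and the number of sections of $E$.

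\begin{pro}\label{smooth1}
The morphism $\mathcal H\to(B^k_{r,d},E)$ is smooth.
\end{pro}

\begin{proof}
Let $R'\to R$ be a small extension. Take a point of $\mathcal H(R)$, and a lifting $E'$ of $E_R$ to which all sections lift. Quot schemes of torsion quotients of a bundle on a curve are smooth. Applying this to the duals, we can lift $E_R\subset\GG_R$ to an inclusion $E'\subset\GG'$ with flat cokernel. The choices form a torsor under $\Ext^1(T,\GG)$, which acts on the class of $\GG'$ through the natural map to $H^1(\GG^\vee\otimes\GG)$.

By (d), there is also a lifting $\GG''$ of $\GG_R$ that is a direct sum and keeps all sections. Let $e=[\GG']-[\GG'']$. The sections of $E_R$ lift to $\GG'$, so $e\cup H^0(E)=0$. By Lemma \ref{pin}, we can change $\GG'$ so that $e\cup H^0(\GG)=0$. By Lemma \ref{orth}, $e$ is then block diagonal. So $\GG'$ is a direct sum given by $R'$-points of the $\mathcal X_i$.

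The sheaf $T'=\GG'/E'$ is given by liftings of the $t_\ell$. The map $H^0(\GG')\to H^0(T')$ kills the free direct summand $H^0(E')$, of rank $k$. Its cokernel is therefore free of rank $\dim U$, and $\pi_R$ lifts so that \eqref{eqH} holds.
\end{proof}

\begin{lem}\label{standard}
Every point of $\mathcal H(R)$ satisfies the following conditions.
\begin{enumerate}
\item For $\ell\le n$ the endomorphism $t_\ell$ is a scalar, and for $\ell>n$ we have $\pi_{\ell,R}=0$.
\item For $\ell\le n$, the component $\Xi_{\ell i,R}$ is zero if $\ell\notin D_i$. If $\ell\in D_i$, it equals $w_{\ell i}\otimes\xi_{\ell i,R}$, where $w_{\ell i}\in S_\ell\otimes R$ lifts $p_i$, and $\xi_{\ell i,R}$ is a covector on $G_{i,R}$ at the point $z_\ell=t_\ell$ lifting $\xi_{\ell i}$.
\item After rescaling the two factors, $\sum_\ell\xi_{\ell i,R}$ vanishes on $H^0(G_{i,R})$, and $\pi_{\ell,R}(w_{\ell i})$ is independent of $\ell\in D_i$.
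\end{enumerate}
Conversely, these conditions imply \eqref{eqH}.
\end{lem}

\begin{proof}
The converse is clear. We first note that (1), (2) and \eqref{eqH} imply (3). Choose a linear form on $U$ with value $1$ on $p_i$, and rescale so that it has value $1$ on each $\pi_{\ell,R}(w_{\ell i})$. Applying it to \eqref{eqH} gives $\sum\xi_{\ell i,R}=0$ on sections. By (a), any $|D_i|-1$ of the $\xi_{\ell i}$ are independent on $V_i$. So \eqref{eqH} forces the vectors $\pi_{\ell,R}(w_{\ell i})$ to coincide.

We prove (1) and (2) by induction on the length of the ring. Let $R'\to R$ be a small extension, and take a point of $\mathcal H(R')$ whose image over $R$ satisfies (1)--(3). We compare it with reference data over $R'$ of the form (1) and (2), chosen as follows. Keep the given $\pi_{\ell,R'}$ for $\ell\le n$, and the given $t_\ell$ and $\Xi_{\ell i,R'}$ for $\ell>n$. Lift the scalars $t_\ell$ and the vectors $w_{\ell i}$ arbitrarily. Using (d) and (e), lift the bundles and the covectors so that $\sum\xi_{\ell i,R'}$ vanishes on sections. For a common lifting $\tilde p_i$ of the vectors in (3), write $\pi_{\ell,R'}(w_{\ell i})=\tilde p_i+\dot d_{\ell i}$.

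The given point differs from the reference data by first order terms $\dot t_\ell$ and $\dot\Xi_{\ell i}$ for $\ell\le n$, by $\dot\pi_\ell$ for $\ell>n$, and by first order changes of the $G_i$. A change of $G_i$ contributes only a multiple of $p_i$ to \eqref{eqH}. So for $s\in V_i$, that equation gives
\begin{multline*}
\sum_{\ell\le n}\dot\Xi_{\ell i}(s(q_\ell))+\sum_{\ell>n}\dot\pi_\ell\,\Xi_{\ell i}(s(q_\ell))\\
+\sum_{\ell\in D_i}\Bigl(\xi_{\ell i}(s(q_\ell))\,\dot d_{\ell i}+\xi_{\ell i}\bigl(\tfrac{ds}{dz_\ell}(q_\ell)\bigr)\,\dot t_\ell(p_i)\Bigr)\in\CC p_i .
\end{multline*}
By (a), the $1$-jets of $s$ along $D$ are arbitrary subject to $\psi_i(s)=0$. We draw four conclusions.
\begin{itemize}
\item For $\ell\in D_i$, the vector $p_i$ is an eigenvector of $\dot t_\ell$. These vectors include $\dim S_\ell+1$ general vectors of $S_\ell$, so $\dot t_\ell$ is a scalar.
\item For $\ell>n$ and $i\in I_0$, we have $\dot\pi_\ell\,\Xi_{\ell i}=0$. Hence $\dot\pi_\ell=0$.
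\item For $\ell\le n$ and $\ell\notin D_i$, the map $\dot\Xi_{\ell i}$ takes values in $S_\ell\cap\CC p_i=0$.
\item For $\ell\in D_i$, the map $\dot\Xi_{\ell i}$ sends $\ker\xi_{\ell i}$ into $\CC p_i$. So it is tangent to the maps of rank one at $p_i\otimes\xi_{\ell i}$.
\end{itemize}
Thus the given point satisfies (1) and (2).
\end{proof}

\begin{pro}\label{smooth2}
The subspaces $\pi_{\ell,R}(S_\ell\otimes R)$, for $\ell\le n$, define a smooth morphism from $\mathcal H$ to the deformation space $\mathcal A$ of the arrangement.
\end{pro}

\begin{proof}
Suppose that $S_\ell\subseteq S_{\ell'}$. The $\ell$-th deformed subspace is spanned by the vectors $\pi_{\ell,R}(w_{\ell i})$ with $\ell\in D_i$. For these $i$ we also have $\ell'\in D_i$. By Lemma \ref{standard}, the vectors lie in the $\ell'$-th deformed subspace. So the morphism is defined.

Let a lifting of the point of $\mathcal A$ along a small extension be given. Lift the $\pi_\ell$, for $\ell\le n$, to isomorphisms onto the lifted subspaces. For $i\in I_1$, lift the common vector $\pi_{\ell,R}(w_{\ell i})$ inside the lifting of the subspace in which $p_i$ was chosen. It then lies in the $\ell$-th lifted subspace for all $\ell\in D_i$, and so it determines liftings of the $w_{\ell i}$. Lift the scalars $t_\ell$ for $\ell\le n$, and the $t_\ell$ and $\Xi_{\ell i}$ for $\ell>n$, arbitrarily. Lift the bundles and the covectors using (d) and (e). By the converse in Lemma \ref{standard}, these data form a point of $\mathcal H$.
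\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g_0$ be the bound in Theorem \ref{ranktwo} for $N=8n_0+1$, and let $C$ be a general curve of genus $g\ge g_0$. These choices do not involve $Y$. Given $(Y,y)$, take the arrangement of Proposition \ref{arr} and the associated bundle $E$, which is stable by Lemma \ref{stable}. By Propositions \ref{smooth1} and \ref{smooth2}, the germ $(B^k_{r,d},E)$ has the singularity type of $\mathcal A$, and hence of $(Y_\CC,y)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
For (1), apply the theorem to $\mathbb Z[x]/(x^m)$ and to $\mathbb Z[x,y]/(x^2,xy)$. For (2), apply it to the vertex of the cone. For (3), note that near a bundle with exactly $k$ sections, $B^k_{r,d}$ is cut out in $\mathscr U(r,d)$ by $\dim\mathscr U(r,d)-\rho$ equations. So its dimension exceeds $\rho$ by at least its complete intersection defect. This defect depends only on the singularity type, and it equals $\binom m2$ for $\mathbb Z[x_1,\dots,x_m]/(x_1,\dots,x_m)^2$.
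\end{proof}

\end{document}
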